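\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[text={16cm,22cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\supp}{supp}

\title{A short proof of the lattice supported Hammersley-Clifford theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Kahle and Sullivant extended the Hammersley-Clifford theorem to binary
distributions whose support is a natural distributive lattice.  Their
proof passes through the toric variety of the graphical model.  We give
a short, self-contained proof that writes down the factorization.  One
swap of adjacent elements in an ordering of the variables accounts for
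the zeros, and one induction over the support accounts for the positive
values.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_m$ be random variables with values in $\{0,1\}$.  For a
subset $S$ of $[m]=\{1,\dots,m\}$, let $p_S$ be the probability that
$X_i=1$ exactly for the indices $i\in S$, and put
$\supp(p)=\{S : p_S>0\}$.  We write $S+i$ for $S\cup\{i\}$ and $S-i$ for
$S\setminus\{i\}$.  A simple graph $G$ on $[m]$ can constrain $p$ in two
ways.  In the first, the empty set and the single vertices count as
cliques.

\begin{defn}\label{def:factor}
  The distribution $p$ \emph{factors according to $G$} if there are real
  numbers $a^K_A$, one for each maximal clique $K$ and each
  $A\subseteq K$, and a constant $Z$ such that
  \[
    p_S=\frac1Z\prod_K a^K_{S\cap K}\qquad\text{for all }S\subseteq[m].
  \]
\end{defn}

\begin{defn}
  The distribution $p$ satisfies the \emph{pairwise Markov statements}
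  of $G$ if $X_i$ and $X_j$ are conditionally independent given the other
  variables whenever $i\ne j$ are not adjacent.  Equivalently, for every
  such pair,
  \begin{equation}\label{eq:pw}
    p_C\,p_{C+i+j}=p_{C+i}\,p_{C+j}
    \qquad\text{for all }C\subseteq[m]\setminus\{i,j\}.
  \end{equation}
\end{defn}

The first condition implies the second, and the Hammersley-Clifford
theorem gives the converse for strictly positive $p$; see
\cite{Besag,Grimmett,Lauritzen}.  Moussouris \cite{Moussouris} showed
that the converse can fail when $p$ has zeros.  It is therefore of
interest to know which supports preserve it.  Chandgotia
\cite{Chandgotia} discusses several sufficient conditions, and Geiger,
Meek, and Sturmfels \cite{GMS} characterize the distributions that factor
by means of toric algebra.  Following a question of Lauritzen, Kahle and
Sullivant \cite{KS} considered the following supports.

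\begin{defn}\label{def:natural}
  A family $L\subseteq 2^{[m]}$ is a \emph{natural lattice} if it is
  closed under unions and intersections, contains $\emptyset$ and $[m]$,
  and each $S\in L$ has rank $\#S$ in $(L,\subseteq)$.
\end{defn}

Their main result \cite[Theorem~6.1]{KS}, which is Theorem~\ref{thm:main}
below, says that the converse holds whenever $\supp(p)$ is a natural
lattice.  The only proof we know of is theirs.  It represents the support
by a poset, shows that the support is feasible in the sense of \cite{GMS}
and hence facial, and uses a second parametrization and a limit argument
to place $p$ on the toric variety of the model.  The factorization
theorem of \cite{GMS} then gives the result.

In this note we obtain the factors directly from
equation~\eqref{eq:pw}.  The proof consists of three lemmas of a few
lines each and quotes no other result, not even Birkhoff's representation
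theorem or the classical Hammersley-Clifford theorem.

Several of its ingredients come from earlier work.  Kahle and Sullivant
observed that a single zero among the four entries of \eqref{eq:pw}
forces an edge, and that such edges cut out the support
\cite[Proposition~4.1 and Lemma~5.4]{KS}.  We reach these facts by a
standard exchange of adjacent elements.  They also distinguished order
ideals by whether their maximal elements form a clique
\cite[Lemma~6.3]{KS}.  The expansion \eqref{eq:expand} below is the one
in the proofs of Grimmett \cite{Grimmett} and Besag \cite{Besag}, taken
over the support in place of $2^{[m]}$.  Such expansions over arbitrary
posets appear in the work of Sugiyama, Nakahara, and Tsuda \cite{SNT}.
The simplification comes from seeing that this expansion is already a
product over cliques on the support, so that only the zeros remain to be
inserted.

\section{Background on Natural Lattices}

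Let $L\subseteq 2^{[m]}$ be a natural lattice.

\begin{defn}
  An ordering of $[m]$ is \emph{admissible} if all its initial segments
  belong to~$L$.  The set of \emph{removable} elements of $T\in L$ is
  \[
    M(T)=\{\,i\in T : T-i\in L\,\}.
  \]
\end{defn}

Since $[m]$ has rank $m$, there is a chain of $m$ strict inclusions in
$L$ from $\emptyset$ to $[m]$.  Each step adds one element, so an
admissible ordering exists.  This is our only use of the rank condition.
If $L$ is given as the lattice $J(P)$ of order ideals of a poset $P$ on
$[m]$, as in \cite{KS}, then the admissible orderings are the linear
extensions of $P$, and $M(T)$ is the set of maximal elements of~$T$.

\begin{lemma}\label{lem:removable}
  For $S,T\in L$ we have $T\subseteq S$ if and only if
  $M(T)\subseteq S$.
\end{lemma}

\begin{proof}
  One direction holds because $M(T)\subseteq T$.  For the other, suppose
  $T\not\subseteq S$ and fix an admissible ordering.  Let $k$ be the last
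  element of $T\setminus S$, and let $I\in L$ be the set of all elements
  before~$k$.  Then $T-k=T\cap(S\cup I)\in L$, so
  $k\in M(T)\setminus S$.
\end{proof}

\section{The Factorization Theorem}

\begin{thm}[Kahle and Sullivant]\label{thm:main}
  Let $G$ be a graph on $[m]$ and let $p$ be a distribution that
  satisfies its pairwise Markov statements.  If $L=\supp(p)$ is a natural
  lattice, then $p$ factors according to~$G$.
\end{thm}

We keep these hypotheses throughout the section.  The first lemma shows
that every zero of $p$ can be detected on an edge.  Let $F$ be the set of
ordered pairs $(i,j)$ such that $\{i,j\}$ is an edge of $G$ and every
member of $L$ that contains $i$ also contains~$j$.

\begin{lemma}\label{lem:zeros}
  For each subset $S\notin L$ of $[m]$ there is a pair $(i,j)\in F$ with
  $i\in S$ and $j\notin S$.
\end{lemma}

\begin{proof}
  Take an admissible ordering in which the positions of the elements of
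  $S$ have the smallest possible sum.  As $S$ is not an initial segment,
  some $j\notin S$ is immediately followed by some $i\in S$.  Let $C$ be
  the set of elements before $j$, so that $C$ and $C+i+j$ lie in~$L$.
  Swapping $j$ and $i$ lowers the sum and creates only one new initial
  segment, namely $C+i$.  Hence $C+i\notin L$.

  It follows that $p_C\,p_{C+i+j}>0=p_{C+i}\,p_{C+j}$, so $\{i,j\}$ is an
  edge by~\eqref{eq:pw}.  Moreover, no $U\in L$ contains $i$ but not $j$,
  since otherwise $C+i=C\cup\bigl(U\cap(C+i+j)\bigr)$ would lie in~$L$.
\end{proof}

The second lemma treats the positive values.  Define numbers $c_T>0$ for
$T\in L$ by
\begin{equation}\label{eq:expand}
  p_S=\prod_{T\in L,\ T\subseteq S}c_T\qquad\text{for all }S\in L.
\end{equation}
These equations are solved in order of increasing $\#S$, each one
determining the new unknown~$c_S$.

\begin{lemma}\label{lem:values}
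  If $S\in L$ and $M(S)$ is not a clique, then $c_S=1$.
\end{lemma}

\begin{proof}
  We use induction on $\#S$.  Choose distinct nonadjacent $i,j\in M(S)$.
  The sets $S-i$ and $S-j$ lie in $L$, and so does their intersection
  $S-i-j$.  By \eqref{eq:pw} and \eqref{eq:expand},
  \[
    1=\frac{p_S\,p_{S-i-j}}{p_{S-i}\,p_{S-j}}
     =\prod_{T\in L,\ \{i,j\}\subseteq T\subseteq S}c_T,
  \]
  because $c_T$ cancels whenever $T$ misses $i$ or~$j$.  Every $T$ in
  this product has $i,j\in M(T)$, since $T-i=T\cap(S-i)$ and
  $T-j=T\cap(S-j)$ lie in~$L$.  By induction the factors with $T\neq S$
  equal~$1$, and hence $c_S=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Write $[\,\cdot\,]$ for the truth value, $1$ or $0$, of a statement.
  We claim that for every $S\subseteq[m]$,
  \begin{equation}\label{eq:formula}
    p_S=\prod_{(i,j)\in F}[\,i\notin S\text{ or }j\in S\,]\;\cdot
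    \prod_{\substack{T\in L\\ M(T)\text{ a clique}}}
    c_T^{\,[M(T)\subseteq S]}.
  \end{equation}
  If $S\notin L$, both sides vanish by Lemma~\ref{lem:zeros}.  If
  $S\in L$, the first product is $1$ by the definition of $F$, and the
  second equals the product in \eqref{eq:expand} by
  Lemmas~\ref{lem:removable} and~\ref{lem:values}.

  Each factor in \eqref{eq:formula} depends only on the intersection of
  $S$ with one clique, either $\{i,j\}$ or $M(T)$.  Assign each factor to
  a maximal clique $K$ containing that clique, and let $a^K_{S\cap K}$ be
  the product of the factors assigned to~$K$.  This is a factorization as
  in Definition~\ref{def:factor}, with $Z=1$ and nonnegative parameters.
\end{proof}

\begin{rmk}
  Kahle and Sullivant first prove that a limit of factoring distributions
  factors if its support is a natural lattice \cite[Theorem~5.5]{KS}.
  Here that statement follows from Theorem~\ref{thm:main}, because the
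  equations \eqref{eq:pw} are preserved under limits.
\end{rmk}

We close by working out \eqref{eq:formula} for the running example
of~\cite{KS}.

\begin{ex}
  Let $G$ be the four-cycle with edges $12,23,34,14$.  The first row
  below lists a natural lattice $L$, and the second gives the removable
  elements.
  \[
    \begin{array}{c|cccccccc}
      T    & \emptyset & 1 & 3 & 13 & 34 & 123 & 134 & 1234\\ \hline
      M(T) & \emptyset & 1 & 3 & 13 & 4  & 2   & 14  & 24
    \end{array}
  \]
  Let $p$ have support $L$ and satisfy \eqref{eq:pw}.  The sets $13$ and
  $24$ are not cliques, so $c_{13}=c_{1234}=1$.  We also have
  $F=\{(2,1),(2,3),(4,3)\}$.  In terms of the indicator vector $x$ of
  $S$, formula \eqref{eq:formula} reads
  \begin{multline*}
    p_S=[x_2\le x_1]\,[x_2\le x_3]\,[x_4\le x_3]\\
    \cdot\,p_\emptyset
    \left(\frac{p_1}{p_\emptyset}\right)^{x_1}
    \left(\frac{p_{123}}{p_{13}}\right)^{x_2}
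    \left(\frac{p_3}{p_\emptyset}\right)^{x_3}
    \left(\frac{p_{34}}{p_3}\right)^{x_4}
    \left(\frac{p_3\,p_{134}}{p_{13}\,p_{34}}\right)^{x_1x_4}.
  \end{multline*}
  The edges $12$, $23$, and $34$ produce the zeros, and the edge $14$
  carries the only remaining interaction.
\end{ex}

\begin{thebibliography}{9}

\bibitem{Besag}
J.~Besag, \emph{Spatial interaction and the statistical analysis of
lattice systems}, J. Roy. Statist. Soc. Ser. B \textbf{36} (1974),
192--236.

\bibitem{Chandgotia}
N.~Chandgotia, \emph{Generalisation of the Hammersley-Clifford theorem on
bipartite graphs}, arXiv:1406.1849.

\bibitem{GMS}
D.~Geiger, C.~Meek, and B.~Sturmfels, \emph{On the toric algebra of
graphical models}, Ann. Statist. \textbf{34} (2006), 1463--1492.

\bibitem{Grimmett}
G.~R. Grimmett, \emph{A theorem about random fields}, Bull. London Math.
Soc. \textbf{5} (1973), 81--84.

\bibitem{KS}
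T.~Kahle and S.~Sullivant, \emph{Lattice supported distributions and
graphical models}, arXiv:2411.03139.

\bibitem{Lauritzen}
S.~L. Lauritzen, \emph{Graphical models}, Oxford University Press, 1996.

\bibitem{Moussouris}
J.~Moussouris, \emph{Gibbs and Markov random systems with constraints},
J. Statist. Phys. \textbf{10} (1974), 11--33.

\bibitem{SNT}
M.~Sugiyama, H.~Nakahara, and K.~Tsuda, \emph{Tensor balancing on
statistical manifold}, arXiv:1702.08142.

\end{thebibliography}

\end{document}
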